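\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Jacobi limit for stable rotating fluids]{The Jacobi limit for secularly stable rotating fluids of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free boundary problem for a self-gravitating fluid in uniform rotation. We prove that every secularly stable liquid figure of density $\rho$ and angular velocity $\omega$ satisfies $\omega^{2}\leq 0.3742\ldots\,\pi G\rho$. Equality holds only for the Maclaurin spheroid from which the Jacobi ellipsoids branch off. No symmetry, convexity, connectedness or boundary regularity is assumed, and stability is understood at fixed angular momentum. The same bound, with the maximal density in place of $\rho$, holds for stable barotropic stars.
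\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^{3}$ be a nonempty bounded open set, and write $x=(x',x_{3})$. A liquid which fills $\Omega$ and rotates rigidly about the $x_{3}$-axis under its own gravity is described by the overdetermined problem
\begin{equation}\label{Eq:liquid}
\left\{
\begin{aligned}
&-\Delta N=4\pi\chi_{\Omega} &&\text{in }\R^{3},\\
&N\to 0 &&\text{as }\abs{x}\to\infty,\\
&N+\tfrac{1}{2}\omega^{2}\abs{x'}^{2}=C_{j} &&\text{on }\partial\Omega^{j},
\end{aligned}
\right.
\end{equation}
where $\omega$ is the angular velocity, the $\Omega^{j}$ are the connected components of $\Omega$, and the $C_{j}$ are constants. The density and the gravitational constant $G$ are normalized to $1$. A solution $\Omega$ is called a \emph{figure of equilibrium}.

For a density $\rho$, the gravitational energy and the moment of inertia are
\[
W(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{\abs{x-y}}\dd x\dd y,\qquad J(\rho)=\int\abs{x'}^{2}\rho\dd x .
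\]
A figure $\rho=\chi_{\Omega}$ has angular momentum $\ell=\omega J(\rho)$. It is \emph{secularly stable} if it locally minimizes
\[
\mathcal{E}=\frac{\ell^{2}}{2J}-W
\]
under volume preserving deformations, with $\ell$ fixed. We need only a weak consequence of this. We call $\rho$ \emph{stable} if
\begin{equation}\label{Eq:stable}
\frac{\mathrm{d}^{2}}{\mathrm{d}\varepsilon^{2}}\Big|_{\varepsilon=0}\mathcal{E}\big(\rho\circ \exp(-\varepsilon B)\big)\geq 0
\end{equation}
for every symmetric $3\times 3$ matrix $B$ with $\operatorname{tr}B=0$ and $Be_{3}=0$. Secular stability implies \eqref{Eq:stable} in any topology for which these horizontal linear deformations are continuous in $\varepsilon$.

The classical solutions of \eqref{Eq:liquid} are the Maclaurin spheroids and the triaxial Jacobi ellipsoids (see \cite{Chandra}). The second family branches off from the first at the eccentricity $e_{J}=0.8126\ldots$, which is the root in $(0,1)$ of
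\begin{equation}\label{Eq:eJ}
\arcsin e=\frac{e\sqrt{1-e^{2}}\,(3+10e^{2})}{3+8e^{2}-8e^{4}}.
\end{equation}
The angular velocity at this point is given by
\begin{equation}\label{Eq:omegaJ}
\omega_{J}^{2}=\frac{8\pi e_{J}^{2}(1-e_{J}^{2})}{3+8e_{J}^{2}-8e_{J}^{4}}=0.3742\ldots\,\pi .
\end{equation}
By the work of Lyapunov \cite{Lyapunov} and Poincar\'e \cite{Poincare85}, a Maclaurin spheroid is secularly stable for $e<e_{J}$ and unstable for $e>e_{J}$. The angular velocity increases along the stable spheroids and then decreases along the Jacobi branch. Hence $\omega_{J}$ is the largest angular velocity of a stable \emph{ellipsoid}. Discussing rotation at a prescribed angular velocity, Jeans \cite[\S195]{Jeans} concluded from the ellipsoidal series that there is no stable configuration beyond $\omega_{J}$.

This reasoning does not cover figures of other shapes, and there are many of them. Poincar\'e \cite{Poincare85} found infinitely many further branches, and numerical continuation leads to rings and to systems of several bodies (see for instance \cite{AKM}). For a figure of unknown shape, Poincar\'e \cite{Poincare02} proved $\omega^{2}<2\pi$, and Crudeli \cite{Crudeli} obtained $\omega^{2}<\pi$ for convex figures. Extensions of these two bounds and their history can be found in \cite{Lichtenstein,Tassoul,Iurato}. To our knowledge, it has remained open whether a stable figure can rotate faster than every stable ellipsoid.

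Our first result answers this question.

\begin{theorem}\label{Th:liquid}
If $\Omega$ is a stable solution to problem \eqref{Eq:liquid}, then
\[
\omega^{2}\leq\omega_{J}^{2}.
\]
Equality holds if and only if $\Omega$ is a Maclaurin spheroid of eccentricity $e_{J}$. More precisely, there is such a spheroid $E$, with $\abs{E}=\abs{\Omega}$, for which
\begin{equation}\label{Eq:quant}
\omega_{J}^{2}-\omega^{2}\geq\kappa\left(\frac{\abs{\Omega\triangle E}}{\abs{\Omega}}\right)^{2},
\end{equation}
where $\kappa>0$ is an absolute constant.
\end{theorem}

\begin{remark}
The constant $\omega_{J}$ is optimal also among secularly stable figures, as the Maclaurin spheroids with $e\uparrow e_{J}$ show. Stability cannot be omitted, because the Maclaurin family reaches $\omega^{2}=0.449\ldots\,\pi$. In physical units the bound reads $\omega^{2}\leq 0.3742\ldots\,\pi G\rho$. For the density of water, the period of a stable figure is therefore at least $6.2$ hours.
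\end{remark}

\begin{remark}
If the angular velocity is prescribed instead of the angular momentum, the relevant energy is $-W-\frac12\omega^{2}J$. Its second variation is not larger than that of $\mathcal{E}$ (see \eqref{Eq:secondvar}). Thus Theorem \ref{Th:liquid} also proves the statement of Jeans for figures of every shape.
\end{remark}

The proof of Theorem \ref{Th:liquid} combines four relations between $\omega$, the second moments of $\Omega$ and certain anisotropic Coulomb energies. One is a Rellich-Poho\v{z}aev type identity and two come from \eqref{Eq:stable}. These three are of the kind used in the tensor virial method \cite{Chandra,Tassoul}. The fourth holds for every figure of equilibrium. It comes from an auxiliary function $P$, which is linear on the surface of each Maclaurin spheroid (see Section \ref{Sec:P}). For suitable weights, the resulting energy is an affine image of the Newtonian energy minus an energy with nonnegative Fourier symbol. We bound the first part by Riesz's rearrangement inequality and the second part direction by direction. At fixed angular momentum, a figure with unequal equatorial moments gains an additional stabilizing term. The second order remainder in the directional estimate absorbs this term (see Lemma \ref{Th:triaxial}).

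We next consider compressible fluids. A \emph{barotropic star} is a continuous, compactly supported function $\rho\geq 0$, $\rho\not\equiv 0$, such that
\begin{equation}\label{Eq:gas}
\mathfrak{h}(\rho)-\rho*\frac{1}{\abs{x}}-\frac12\omega^{2}\abs{x'}^{2}\quad\text{is locally constant in }\{\rho>0\}.
\end{equation}
Here the enthalpy $\mathfrak{h}:[0,\infty)\to\R$ is continuous and strictly increasing. For the existence theory we refer to \cite{AB,Li}, and for stable binary stars to \cite{McCann}. Volume preserving maps do not change the internal energy, so \eqref{Eq:stable} is again necessary for a local minimum of the total energy.

\begin{theorem}\label{Th:gas}
If $\rho$ is a stable solution to problem \eqref{Eq:gas}, then
\[
\omega^{2}<\omega_{J}^{2}\max\rho .
\]
\end{theorem}

The rest of the paper is arranged as follows. Section \ref{Sec:prelim} fixes a common setting for liquids and stars and collects facts about Coulomb energies and the critical spheroid. Section \ref{Sec:symmetry} gives the equatorial symmetry in this setting. The function $P$ is studied in Section \ref{Sec:P}, and the other three relations are derived in Section \ref{Sec:Poho}. Section \ref{Sec:ineq} contains the sharp integral inequality. The two theorems are proved in Sections \ref{Sec:proof1} and \ref{Sec:proof2}.

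\section{Notation and preliminaries}\label{Sec:prelim}

\subsection{Equilibrium densities}

A \emph{density} is a measurable function $\rho:\R^{3}\to[0,1]$ with compact support and positive integral. We write
\[
N=\rho*\frac{1}{\abs{x}},\qquad U=N+\frac12\omega^{2}\abs{x'}^{2},\qquad I_{i}=\int x_{i}^{2}\rho\dd x .
\]
Then $N,U\in C^{1}(\R^{3})$ and $J=I_{1}+I_{2}$. Subscripts on $N$ and $U$ denote partial derivatives, and $\nabla'=(\partial_{1},\partial_{2})$.

We call $\rho$ an \emph{equilibrium density} if, for every $a\in(0,1)$, the set $\Omega_{a}=\{\rho>a\}$ is open and $U$ is constant on the boundary of each connected component of $\Omega_{a}$. We shall often use $\rho=\int_{0}^{1}\chi_{\Omega_{a}}\dd a$. Vertical translations, rotations about the $x_{3}$-axis and dilations $\rho\mapsto\rho(\cdot/\lambda)$ preserve equilibrium densities, the value of $\omega$ and condition \eqref{Eq:stable}.

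\subsection{Anisotropic Coulomb energies}

Let $\avg{\cdot}$ denote the mean over $\mathbb{S}^{2}$. For $\theta\in\mathbb{S}^{2}$, let $A_{\theta}(t)$ be the integral of $\rho$ over the plane $\{x\cdot\theta=t\}$. For an even function $m\in C(\mathbb{S}^{2})$, define
\[
Q[m]=Q[m](\rho):=\avg{m(\theta)\int_{\R}A_{\theta}(t)^{2}\dd t}.
\]
Energies of this type with $m\geq 0$, and their ellipsoidal minimizers, have been studied through one-dimensional projections by Carrillo and Shu \cite{CS} and through the Fourier transform in \cite{MMRSV,CMS}. We use both descriptions. The next formulas are standard.

\begin{proposition}\label{Th:Q}
\begin{itemize}
\item[(i)] Let $m^{\perp}(z)$ be the mean of $m$ over the great circle orthogonal to $z$. Then
\[
Q[m]=\frac12\iint\frac{m^{\perp}(x-y)}{\abs{x-y}}\rho(x)\rho(y)\dd x\dd y .
\]
In particular, $Q[1]=W$.
\item[(ii)] If $T$ is a positive definite symmetric matrix, then
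\[
Q[m](\rho\circ T^{-1})=\det T\;Q[m_{T}](\rho),\qquad
m_{T}(\eta)=\frac{1}{\abs{T^{-1}\eta}^{2}}\,m\!\left(\frac{T^{-1}\eta}{\abs{T^{-1}\eta}}\right).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\delta_{\varepsilon}$ be a standard mollifier on $\R$. The integrals $\iint\delta_{\varepsilon}(\theta\cdot(x-y))\rho(x)\rho(y)$ converge boundedly to $\int A_{\theta}^{2}$. The mean $\avg{m(\theta)\delta_{\varepsilon}(\theta\cdot z)}$ converges to $m^{\perp}(z)/(2\abs{z})$ and is bounded by $\max\abs{m}/(2\abs{z})$. Dominated convergence gives (i).

With $\hat\rho(\xi)=\int e^{-ix\cdot\xi}\rho\dd x$, Plancherel's theorem on lines through the origin gives
\[
Q[m]=\frac{1}{4\pi^{2}}\int_{\R^{3}}m\Big(\frac{\xi}{\abs{\xi}}\Big)\frac{\abs{\hat\rho(\xi)}^{2}}{\abs{\xi}^{2}}\dd\xi .
\]
A linear change of variables gives (ii).
\end{proof}

Let $B_{1}$ be the unit ball. The following inequalities are classical. Part (ii) goes back at least to Hodges and Lehmann \cite{HL}.

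\begin{proposition}\label{Th:classical}
Let $\rho$ be a density with $\int\rho=\abs{B_{1}}$, and put $p(\theta)=\frac{15}{4\pi}\int(x\cdot\theta)^{2}\rho\dd x$ and $p_{i}=p(e_{i})$. Then
\begin{itemize}
\item[(i)] $W(\rho)\leq\frac{16\pi^{2}}{15}$;
\item[(ii)] $\int A_{\theta}^{2}\dd t\geq\frac{16\pi^{2}}{15}\,p(\theta)^{-1/2}$ for every $\theta$;
\item[(iii)] $p_{1}+p_{2}+p_{3}-3\geq\kappa_{0}\lVert\rho-\chi_{B_{1}}\rVert_{L^{1}}^{2}$, with an absolute constant $\kappa_{0}>0$;
\item[(iv)] $p_{1}p_{2}p_{3}\geq 1$.
\end{itemize}
\end{proposition}

\begin{proof}
By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, $W$ does not decrease when $\rho$ is replaced by its symmetric decreasing rearrangement. The potential of such a function is radially decreasing. Since $0\leq\rho\leq1$, we may then replace the two factors in $W$, one after the other, by $\chi_{B_{1}}$. This proves (i).

For (ii), replacing $A_{\theta}(t)$ by $\lambda A_{\theta}(\lambda t)$ reduces the claim to $p(\theta)=1$. Let $A_{0}=\pi(1-t^{2})_{+}$. Then
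\[
\int A_{\theta}A_{0}\dd t\geq\pi\int(1-t^{2})A_{\theta}\dd t=\frac{16\pi^{2}}{15}=\int A_{0}^{2}\dd t,
\]
and the Cauchy-Schwarz inequality applies.

Next,
\[
p_{1}+p_{2}+p_{3}-3=\frac{15}{4\pi}\int\big|\abs{x}^{2}-1\big|\,\abs{\rho-\chi_{B_{1}}}\dd x .
\]
The shell $\{\abs{\abs{x}^{2}-1}<\delta\}$ has volume at most $C\delta$ for $\delta\leq1$. Choosing $\delta$ to be a small multiple of $\lVert\rho-\chi_{B_{1}}\rVert_{L^{1}}$ gives (iii). Finally, apply (iii) after a diagonal map of determinant one which makes the three $p_{i}$ equal. This gives (iv).
\end{proof}

\subsection{The critical spheroid}

From now on,
\[
s=e_{J}^{2},\qquad c=\sqrt{1-s},\qquad d=3+8s-8s^{2},\qquad
w=\frac{\omega_{J}^{2}}{2\pi}=\frac{4sc^{2}}{d}=\frac12-\frac{3}{2d},
\]
and
\[
E_{0}=\{\abs{x'}^{2}+x_{3}^{2}/c^{2}<1\},\qquad H(t)=\sqrt{1-st^{2}} .
\]
Let $L_{j}=\int_{0}^{1}t^{2j}H^{-1}\dd t$ and $M_{j}=\int_{0}^{1}t^{2j}H^{-3}\dd t$. For any value of $s\in(0,1)$ we have $L_{0}=s^{-1/2}\arcsin\sqrt{s}$, $M_{0}=1/c$ and
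\begin{equation}\label{Eq:rec}
2jsL_{j}=(2j-1)L_{j-1}-c,\qquad sM_{j}=M_{j-1}-L_{j-1}\qquad(j\geq1).
\end{equation}
The first relation is obtained by integrating $(t^{2j-1}H)'$. By \eqref{Eq:rec}, equation \eqref{Eq:eJ} is equivalent to $2L_{1}+L_{2}=L_{0}$. The ratio $(2L_{1}+L_{2})/L_{0}$ is strictly increasing in $s$, because $2t^{2}+t^{4}$ and $\partial_{s}\log H^{-1}$ both increase with $t$. So the root is unique.

At $e^{2}=0.66$ the left and right sides of \eqref{Eq:eJ} equal $0.94826\ldots$ and $0.94836\ldots$, respectively. At $e^{2}=0.661$ they equal $0.94931\ldots$ and $0.94918\ldots$. Hence $4.7926<d<4.8$ and
\begin{equation}\label{Eq:numbers}
0.66<s<0.661,\qquad c^{2}>\frac13,\qquad 0.187<w<\frac{3}{16}.
\end{equation}
No other numerical information about $e_{J}$ will be used.

Consider the polynomials
\[
m_{1}(t)=2t^{2}(1-t^{2}),\qquad m_{2}(t)=6t^{2}-2,\qquad m_{3}(t)=8t^{4}-4t^{2}.
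\]
We also regard them as functions on $\mathbb{S}^{2}$, with $t=\theta_{3}$.

\begin{lemma}\label{Th:integrals}
For $i=1,2,3$, the integrals $c\int_{0}^{1}m_{i}H^{-1}\dd t$ are equal to
\[
w,\qquad w,\qquad \frac{w}{s},
\]
and the integrals $c\int_{0}^{1}(1-t^{2})m_{i}H^{-3}\dd t$ are equal to
\[
\frac{(2s-1)w}{s^{2}},\qquad \frac{2(1-2s)w}{s},\qquad \frac{2(2-3s)w}{s^{2}} .
\]
\end{lemma}

\begin{proof}
Equations \eqref{Eq:eJ} and \eqref{Eq:rec} give
\begin{gather*}
(L_{0},L_{1},L_{2})=\frac{c}{d}\,(3+10s,\;1+4s,\;1+2s),\\
(M_{0},M_{1},M_{2},M_{3})=\frac{1}{cd}\Big(d,\;1+2s,\;4s-1,\;\frac{2s^{2}+3s-2}{s}\Big).
\end{gather*}
Therefore $2L_{1}-2L_{2}=6L_{1}-2L_{0}=s(8L_{2}-4L_{1})=4sc/d$, and
\begin{align*}
2M_{1}-4M_{2}+2M_{3}&=\frac{4c(2s-1)}{sd},\\
-2M_{0}+8M_{1}-6M_{2}&=\frac{8c(1-2s)}{d},\\
-4M_{1}+12M_{2}-8M_{3}&=\frac{8c(2-3s)}{sd}.
\end{align*}
Multiplying by $c$ yields the lemma.
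\end{proof}

\section{Equatorial symmetry of $\rho$}\label{Sec:symmetry}

Lichtenstein \cite{Lichtenstein} proved that a regular figure of equilibrium has an equatorial plane of symmetry. Since we assume no boundary regularity, we include a proof. It uses the first variation under continuous Steiner symmetrization, in the manner of \cite{CHVY}.

For $x,y$ in the upper half-space, let $\bar y=(y',-y_{3})$ and
\begin{equation}\label{Eq:K}
K(x,y)=\frac{1}{\abs{x-y}}-\frac{1}{\abs{x-\bar y}}\geq\frac{2x_{3}y_{3}}{\abs{x-\bar y}^{3}}>0 .
\end{equation}
The kernel $K$ is symmetric.

\begin{lemma}\label{Th:symmetry}
Let $\rho$ be an equilibrium density. After a vertical translation,
\[
\Omega_{a}=\{\abs{x_{3}}<h_{a}(x')\}\qquad\text{for all }a\in(0,1),
\]
where $h_{a}\geq0$ is of class $C^{1}$ in $D_{a}=\{h_{a}>0\}$, and $h_{a}^{2}$ is Lipschitz on $\R^{2}$, uniformly in $a$. Define a measure $\sigma$ on the upper half-space by
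\[
\int f\dd\sigma=\int_{0}^{1}\int_{D_{a}}f(y',h_{a}(y'))\dd y'\dd a .
\]
Then
\begin{equation}\label{Eq:U3}
-U_{3}(x)=\int K(x,y)\dd\sigma(y)>0\qquad\text{for }x_{3}>0 .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\Omega_{a}$, let $\mu_{a}(x)$ be the height of the midpoint of the maximal open vertical segment in $\Omega_{a}$ through $x$. The heights of the two endpoints are semicontinuous in $(a,x)$, so $\mu$ is bounded and measurable. Both endpoints lie on the boundary of one component of $\Omega_{a}$. Thus $N_{3}=U_{3}$ has integral zero over the segment, and $\int_{0}^{1}\int_{\Omega_{a}}\mu_{a}N_{3}\dd x\dd a=0$. Writing out $N_{3}$ and symmetrizing, we get
\begin{equation}\label{Eq:steiner}
\int_{0}^{1}\!\!\int_{0}^{1}\!\!\int_{\Omega_{a}}\!\int_{\Omega_{b}}\big(\mu_{a}(x)-\mu_{b}(y)\big)\frac{x_{3}-y_{3}}{\abs{x-y}^{3}}\dd y\dd x\dd b\dd a=0 .
\end{equation}

Consider two such segments at horizontal distance $r>0$, whose midpoint heights differ by $\delta$. Their contribution to \eqref{Eq:steiner} is
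\[
\delta\int_{0}^{\infty}\frac{v}{(r^{2}+v^{2})^{3/2}}\big(\Theta(v-\delta)-\Theta(v+\delta)\big)\dd v ,
\]
where $\Theta$ is the convolution of the characteristic functions of the two centered segments. The function $\Theta$ is even, compactly supported and nonincreasing on $[0,\infty)$. So the contribution is positive unless $\delta=0$. It follows that $\mu$ is constant almost everywhere, and we translate so that this constant is $0$.

Let $2h_{a}(x')$ be the length of the vertical section of $\Omega_{a}$ over $x'$. For almost every $(a,x')$ this section is $(-h_{a},h_{a})$. Hence $U$ is even in $x_{3}$, and integration over the sections gives \eqref{Eq:U3}. In particular, $U$ is strictly decreasing in $\abs{x_{3}}$ on every vertical line. As $U$ takes equal values at the endpoints of each maximal segment, \emph{every} section is equal to $(-h_{a},h_{a})$.

On a component $D$ of the open set $D_{a}$ we have $U(x',h_{a}(x'))=C$ for a constant $C$. The implicit function theorem and the strict monotonicity of $U$ show that $h_{a}\in C^{1}(D)$ and
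\begin{equation}\label{Eq:gradh}
h_{a}\nabla h_{a}=-x_{3}\frac{\nabla'U}{U_{3}}\qquad\text{at }x=(x',h_{a}(x')).
\end{equation}
By \eqref{Eq:K} and \eqref{Eq:U3}, $-U_{3}/x_{3}$ has a positive lower bound on bounded subsets of the upper half-space. So \eqref{Eq:gradh} is bounded, uniformly in $a$ and $D$. For $x'\in\partial D$ we have $U(x',0)=C$, and strict monotonicity forces $h_{a}\to0$ at $\partial D$. Therefore $h_{a}^{2}$ is Lipschitz on $\R^{2}$.
\end{proof}

\section{The auxiliary function $P$}\label{Sec:P}

Let $\rho$ be an equilibrium density, placed as in Lemma \ref{Th:symmetry}. On the upper half-space we define the $\R^{2}$-valued function
\[
P:=x'-x_{3}\frac{\nabla'U}{U_{3}} .
\]
It compares the derivatives of $U$ along rotations about horizontal axes with the derivative along vertical translations. By \eqref{Eq:gradh}, $P=x'+h_{a}\nabla h_{a}$ on the graph of $h_{a}$. In particular, $P=e^{2}x'$ on the surface of a Maclaurin spheroid of eccentricity $e$.

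\begin{lemma}\label{Th:Peq}
For $x_{3}>0$,
\[
\int K(x,y)\big(P(x)-P(y)\big)\dd\sigma(y)=\omega^{2}x_{3}\,x' .
\]
\end{lemma}

\begin{proof}
Fix $a$ and $i\in\{1,2\}$, and write $h=h_{a}$. For $f\in C^{\infty}(\R^{3})$, the function
\[
y'\mapsto\int_{-h}^{h}y_{3}f\dd y_{3}=\frac12\int_{0}^{h^{2}}\big(f(y',\sqrt{v})-f(y',-\sqrt{v})\big)\dd v
\]
is Lipschitz and has compact support. Its $i$-th derivative therefore has integral zero. This gives
\[
\int_{\Omega_{a}}(y_{i}\partial_{3}f-y_{3}\partial_{i}f)\dd y=\int_{D_{a}}\big(f(y',h)-f(y',-h)\big)(y_{i}+h\partial_{i}h)\dd y' .
\]
Take $f(y)=(\abs{x-y}^{2}+\varepsilon^{2})^{-1/2}$, which is invariant under simultaneous rotations of $x$ and $y$. Integrate in $a$ and let $\varepsilon\to0$. The right side is dominated by a multiple of $\abs{x'-y'}^{-1}$, so we obtain
\[
x'N_{3}-x_{3}\nabla'N=-\int K(x,y)P(y)\dd\sigma(y).
\]
Since $\nabla'N=\nabla'U-\omega^{2}x'$, the left side equals $U_{3}P+\omega^{2}x_{3}x'$. The lemma now follows from \eqref{Eq:U3}.
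\end{proof}

\begin{lemma}\label{Th:Pineq}
If $\omega\neq0$, then $2I_{3}\leq J$ and
\begin{equation}\label{Eq:tilt}
sQ[m_{3}]\geq\omega^{2}\Big(J+\frac{2I_{3}-c^{2}J}{s}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Eq:U3}, $K$ is integrable with respect to $\sigma\otimes\sigma$. On $L^{\infty}(\sigma;\R^{2})$ we consider the nonnegative form
\[
\mathcal{B}(F,G)=\iint K(x,y)\big(F(x)-F(y)\big)\cdot\big(G(x)-G(y)\big)\dd\sigma(x)\dd\sigma(y).
\]
Lemma \ref{Th:Peq} gives $\mathcal{B}(P,G)=2\omega^{2}\int x_{3}\,x'\cdot G\dd\sigma$. Now
\[
J=2\int_{0}^{1}\!\!\int h_{a}\abs{x'}^{2}\dd x'\dd a,\qquad
I_{3}=\frac23\int_{0}^{1}\!\!\int h_{a}^{3}\dd x'\dd a,
\]
and $\int x'\cdot\nabla(h_{a}^{3})\dd x'=-2\int h_{a}^{3}\dd x'$. Hence
\[
\mathcal{B}(P,x')=\omega^{2}J,\qquad \mathcal{B}(P,P)=\omega^{2}(J-2I_{3}).
\]
The second equality shows that $2I_{3}\leq J$.

To compute $\mathcal{B}(x',x')$, let $g(z)=\abs{z'}^{2}/\abs{z}$. For $z'\neq0$,
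\[
-\frac12\int_{-h}^{h}\int_{-\tilde h}^{\tilde h}\partial_{3}^{2}g(z',x_{3}-y_{3})\dd y_{3}\dd x_{3}=g(z',h-\tilde h)-g(z',h+\tilde h).
\]
With $z'=x'-y'$, the right side is $\abs{x'-y'}^{2}K((x',h),(y',\tilde h))$. Thus
\[
\mathcal{B}(x',x')=-\frac12\iint\partial_{3}^{2}g(x-y)\rho(x)\rho(y)\dd x\dd y .
\]
Put $\alpha=\abs{z'}/\abs{z}$. Then $-\partial_{3}^{2}g=(3\alpha^{4}-2\alpha^{2})/\abs{z}$. On the great circle orthogonal to $z$ we can write $\theta_{3}=\alpha\cos\varphi$, so that $m_{3}^{\perp}(z)=3\alpha^{4}-2\alpha^{2}$. By Proposition \ref{Th:Q}(i), $\mathcal{B}(x',x')=Q[m_{3}]$. Consequently,
\[
0\leq\mathcal{B}(sx'-P,\,sx'-P)=s^{2}Q[m_{3}]-2s\omega^{2}J+\omega^{2}(J-2I_{3}),
\]
which is \eqref{Eq:tilt}.
\end{proof}

\section{Rellich-Poho\v{z}aev type identity and second variation}\label{Sec:Poho}

Let $B$ be a symmetric matrix with zero trace, and put $\rho_{\varepsilon}=\rho\circ\exp(-\varepsilon B)$. Proposition \ref{Th:Q} gives $W(\rho_{\varepsilon})=Q[\abs{\exp(-\varepsilon B)\theta}^{-2}](\rho)$. If primes denote derivatives at $\varepsilon=0$, then
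\begin{equation}\label{Eq:Wder}
W'=Q[2\,\theta\cdot B\theta],\qquad W''=Q\big[8(\theta\cdot B\theta)^{2}-4\abs{B\theta}^{2}\big].
\end{equation}
The first formula leads to the classical virial relation, which we verify in our setting.

\begin{lemma}\label{Th:virial}
Every equilibrium density satisfies
\begin{equation}\label{Eq:virial}
Q[m_{2}]=\omega^{2}J .
\end{equation}
\end{lemma}

\begin{proof}
Let $O$ be a component of $\Omega_{a}$, with $U=C$ on $\partial O$. The function $(U-C)\chi_{O}$ is Lipschitz, and its gradient is $\chi_{O}\nabla U$ almost everywhere. Since $Bx$ is divergence free, $\int_{O}Bx\cdot\nabla U\dd x=0$. Summing over the components and integrating in $a$, we find
\[
0=\int\rho\,Bx\cdot\nabla U\dd x=W'+\frac12\omega^{2}J' .
\]
For $B=\operatorname{diag}(1,1,-2)$ we have $J'=2J$ and, by \eqref{Eq:Wder}, $W'=-Q[m_{2}]$.
\end{proof}

Next we define
\[
n_{1}(\theta)=2(1-\theta_{3}^{2})-16\theta_{1}^{2}\theta_{2}^{2},\qquad
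n_{2}(\theta)=2(1-\theta_{3}^{2})-4(\theta_{1}^{2}-\theta_{2}^{2})^{2}.
\]
The mean of either function over the circle $\{\theta_{3}=t\}$ is $m_{1}(t)$.

\begin{lemma}\label{Th:bar}
If $\rho$ is stable and $\int x_{1}x_{2}\rho\dd x=0$, then
\begin{equation}\label{Eq:bar}
Q[n_{1}]\geq\omega^{2}J,\qquad Q[n_{2}]\geq\omega^{2}\Big(J-\frac{2(I_{1}-I_{2})^{2}}{J}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell=\omega J$,
\begin{equation}\label{Eq:secondvar}
\mathcal{E}''=-W''-\frac12\omega^{2}J''+\omega^{2}\frac{(J')^{2}}{J}.
\end{equation}
For $Bx=(x_{2},x_{1},0)$ we have $W''=-2Q[n_{1}]$, $J'=0$ and $J''=4J$. For $Bx=(x_{1},-x_{2},0)$ we have $W''=-2Q[n_{2}]$, $J'=2(I_{1}-I_{2})$ and $J''=4J$. In both cases \eqref{Eq:stable} gives the claim.
\end{proof}

\section{A sharp integral inequality}\label{Sec:ineq}

We shall add the two inequalities in \eqref{Eq:bar}, the identity \eqref{Eq:virial} and the inequality \eqref{Eq:tilt} with the weights $2s-\frac{1}{20}$, $\frac{1}{20}$, $\frac35$ and $\frac25$. The first pair of weights has sum $2s$ and the second has sum $1$. This ratio makes $E_{0}$ a critical point. The splitting within each pair is chosen for Lemmas \ref{Th:symbol} and \ref{Th:triaxial}. Accordingly, we set
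\begin{align*}
m&:=\Big(2s-\frac{1}{20}\Big)n_{1}+\frac{1}{20}n_{2}+\frac35m_{2}+\frac{2s}{5}m_{3},\\
R(\rho)&:=(1+2s)J+\frac{2}{5s}(2I_{3}-c^{2}J)-\frac{(I_{1}-I_{2})^{2}}{10J}.
\end{align*}
By \eqref{Eq:numbers}, $R(\rho)\geq J>0$. The result of this section uses neither equilibrium nor stability.

\begin{proposition}\label{Th:sharp}
Let $\rho$ be a density such that $\int\rho=\abs{E_{0}}$, $\int x_{i}x_{j}\rho\dd x=0$ for $i\neq j$, and $2I_{3}\leq J$. Then
\[
Q[m](\rho)\leq\left(\omega_{J}^{2}-\kappa\,\frac{\lVert\rho-\chi_{E_{0}}\rVert_{L^{1}}^{2}}{\abs{E_{0}}^{2}}\right)R(\rho)
\]
with an absolute constant $\kappa>0$.
\end{proposition}

We first transform $E_{0}$ into the unit ball. Let $T=\operatorname{diag}(1,1,c)$ and $\tilde\rho=\rho\circ T$, so that $\int\tilde\rho=\abs{B_{1}}$. Let $p$ and $p_{i}$ be the quantities of Proposition \ref{Th:classical} for $\tilde\rho$, and put $S=p_{1}+p_{2}$. Then
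\begin{equation}\label{Eq:pi}
p(\eta)=\sum_{i=1}^{3}p_{i}\eta_{i}^{2},\qquad (I_{1},I_{2},I_{3})=\frac{4\pi c}{15}\,(p_{1},\,p_{2},\,c^{2}p_{3}).
\end{equation}
By Proposition \ref{Th:Q}(ii),
\begin{equation}\label{Eq:change}
Q[m](\rho)=c\,Q[\tilde m](\tilde\rho),\qquad \tilde m(\eta)=H^{2}m(\theta),\qquad \eta=\frac{(\theta_{1},\theta_{2},c\theta_{3})}{H},
\end{equation}
where $H=H(\theta_{3})$. Finally, let
\[
k:=\frac{13}{10}-\tilde m,\qquad \varepsilon_{0}:=(1+2s)w-\frac{13}{30}.
\]
By \eqref{Eq:numbers}, $\varepsilon_{0}>2.32\cdot0.187-\frac{13}{30}>0$.

\begin{lemma}\label{Th:moments}
We have
\[
\avg{k\eta_{1}^{2}}=\avg{k\eta_{2}^{2}}=\Big(1+2s-\frac{2c^{2}}{5s}\Big)w-\varepsilon_{0},\qquad
\avg{k\eta_{3}^{2}}=\frac{4c^{2}}{5s}\,w-\varepsilon_{0}.
\]
\end{lemma}

\begin{proof}
The map $\theta\mapsto\eta$ preserves the longitude, and $\mathrm{d}\eta_{3}=cH^{-3}\dd\theta_{3}$. The mean of $m$ over $\{\theta_{3}=t\}$ is $\bar m=2sm_{1}+\frac35m_{2}+\frac{2s}{5}m_{3}$. By Lemma \ref{Th:integrals},
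\[
\avg{\tilde m}=c\int_{0}^{1}\bar mH^{-1}\dd t=(1+2s)w
\]
and
\begin{align*}
\avg{\tilde m\,(\eta_{1}^{2}+\eta_{2}^{2})}&=c\int_{0}^{1}(1-t^{2})\bar mH^{-3}\dd t\\
&=\frac{2w}{s}\Big(2s-1+\frac35(1-2s)+\frac25(2-3s)\Big)=\frac{4c^{2}}{5s}\,w .
\end{align*}
The function $\tilde m$ is symmetric in $\eta_{1}$ and $\eta_{2}$, and $\avg{\eta_{i}^{2}}=\frac13$. The formulas follow.
\end{proof}

\begin{lemma}\label{Th:symbol}
For all $\eta\in\mathbb{S}^{2}$,
\[
k(\eta)\geq\frac{19\,\eta_{1}^{2}\eta_{2}^{2}}{(1+2\eta_{3}^{2})^{3}}\geq0 .
\]
\end{lemma}

\begin{proof}
Let $u=\theta_{3}^{2}\in[0,1]$. Using $(\theta_{1}^{2}-\theta_{2}^{2})^{2}=(1-u)^{2}-4\theta_{1}^{2}\theta_{2}^{2}$, we can write
\begin{gather*}
m=m_{0}(u)-(32s-1.6)\,\theta_{1}^{2}\theta_{2}^{2},\\
m_{0}(u)=(4s-1.4)+(4-5.6s)u+(3.2s-0.2)u^{2}.
\end{gather*}
All decimals in this proof are exact. Estimating each coefficient by $0.66<s<0.661$, we get
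\begin{align*}
H^{2}m_{0}&=(4s-1.4)+(4-4.2s-4s^{2})u+(5.6s^{2}-0.8s-0.2)u^{2}\\
&\qquad-(3.2s^{2}-0.2s)u^{3}\\
&\leq1.244-0.514u+1.718u^{2}-1.26u^{3}\\
&=1.3-(u-0.72)^{2}(1.26u+0.1)-(0.00416+0.004816u-0.0036u^{2})\\
&\leq1.3 .
\end{align*}
As $32s-1.6>19$, it follows that $k\geq19H^{2}\theta_{1}^{2}\theta_{2}^{2}=19H^{6}\eta_{1}^{2}\eta_{2}^{2}$. Moreover, $c^{2}>\frac13$ gives $H^{-2}=\eta_{1}^{2}+\eta_{2}^{2}+\eta_{3}^{2}/c^{2}\leq1+2\eta_{3}^{2}$.
\end{proof}

The next lemma controls the last term of $R$. Let
\[
\psi(v)=v^{-1/2}+\frac{v-3}{2}\qquad(v>0)
\]
be the difference between $v^{-1/2}$ and its tangent line at $v=1$.

\begin{lemma}\label{Th:triaxial}
Under the hypotheses of Proposition \ref{Th:sharp},
\[
\avg{k\,\psi(p)}\geq\frac{w}{20}\,\frac{(p_{1}-p_{2})^{2}}{S}.
\]
\end{lemma}

\begin{proof}
Write $v=r^{2}$ with $r>0$. Since $(r+2)(r^{2}+1)\geq r(r+1)^{2}$,
\[
\psi(v)=\frac{(r-1)^{2}(r+2)}{2r}\geq\frac{(v-1)^{2}}{2(v+1)}.
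\]
The Cauchy-Schwarz inequality then gives
\begin{equation}\label{Eq:psi}
\psi(v)+\psi(v^{*})\geq\frac{(v-v^{*})^{2}}{2(v+v^{*}+2)}\qquad\text{for }v,v^{*}>0 .
\end{equation}

By \eqref{Eq:pi}, the condition $2I_{3}\leq J$ means $2c^{2}p_{3}\leq S$. Hence $2p_{3}\leq3S$. Proposition \ref{Th:classical}(iv) gives $1\leq p_{1}p_{2}p_{3}\leq\frac38S^{3}$, and so $S>\frac43$.

Let $\eta^{*}=(\eta_{2},\eta_{1},\eta_{3})$ and $t=\eta_{3}$. Then $p(\eta)-p(\eta^{*})=(p_{1}-p_{2})(\eta_{1}^{2}-\eta_{2}^{2})$ and
\[
p(\eta)+p(\eta^{*})+2=S(1-t^{2})+2p_{3}t^{2}+2\leq\frac52S(1+t^{2}).
\]
Since $k(\eta^{*})=k(\eta)$, inequality \eqref{Eq:psi} and Lemma \ref{Th:symbol} imply
\begin{align*}
\avg{k\,\psi(p)}&\geq\frac{19(p_{1}-p_{2})^{2}}{10S}\avg{\frac{\eta_{1}^{2}\eta_{2}^{2}(\eta_{1}^{2}-\eta_{2}^{2})^{2}}{(1+2t^{2})^{3}(1+t^{2})}}\\
&=\frac{19(p_{1}-p_{2})^{2}}{320\,S}\int_{0}^{1}\frac{(1-t^{2})^{4}}{(1+2t^{2})^{3}(1+t^{2})}\dd t .
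\end{align*}
The integrand is at least $(1-11t^{2})_{+}$, so the integral is at least $\frac{2}{3\sqrt{11}}>\frac15$. It remains to note that $\frac{19}{1600}>\frac{3}{320}>\frac{w}{20}$, by \eqref{Eq:numbers}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Th:sharp}]
By \eqref{Eq:change}, $c^{-1}Q[m](\rho)=\frac{13}{10}W(\tilde\rho)-Q[k](\tilde\rho)$. We apply Proposition \ref{Th:classical}(i) to the first term. Because $k\geq0$, we may apply Proposition \ref{Th:classical}(ii) to the second. This gives
\begin{align*}
\frac{15}{16\pi^{2}c}\,Q[m](\rho)&\leq\frac{13}{10}-\avg{k\,p^{-1/2}}\\
&=\frac{13}{10}-\frac32\avg{k}+\frac12\sum_{i=1}^{3}p_{i}\avg{k\eta_{i}^{2}}-\avg{k\,\psi(p)}.
\end{align*}
Lemma \ref{Th:moments} shows that $\frac{13}{10}-\frac32\avg{k}=\frac32\varepsilon_{0}$. Put $\mathcal{D}=p_{1}+p_{2}+p_{3}-3$. From Lemmas \ref{Th:moments} and \ref{Th:triaxial} we obtain
\begin{align*}
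\frac{15}{16\pi^{2}c}\,Q[m](\rho)&\leq\frac{w}{2}\Big((1+2s)S+\frac{2c^{2}}{5s}(2p_{3}-S)-\frac{(p_{1}-p_{2})^{2}}{10S}\Big)-\frac{\varepsilon_{0}}{2}\mathcal{D}\\
&=\frac{15}{16\pi^{2}c}\,\omega_{J}^{2}R(\rho)-\frac{\varepsilon_{0}}{2}\mathcal{D},
\end{align*}
where the last step uses \eqref{Eq:pi} and $\omega_{J}^{2}=2\pi w$.

By Proposition \ref{Th:classical}(iii), $\mathcal{D}\geq\kappa_{0}\lVert\tilde\rho-\chi_{B_{1}}\rVert_{L^{1}}^{2}$. Also $0<R(\rho)\leq C(3+\mathcal{D})$ for an absolute constant $C$. Hence
\[
\omega_{J}^{2}-\frac{Q[m](\rho)}{R(\rho)}\geq\kappa_{1}\frac{\mathcal{D}}{3+\mathcal{D}}
\]
with an absolute constant $\kappa_{1}>0$. The right side increases with $\mathcal{D}$, and
\[
\frac{\lVert\tilde\rho-\chi_{B_{1}}\rVert_{L^{1}}}{\abs{B_{1}}}=\frac{\lVert\rho-\chi_{E_{0}}\rVert_{L^{1}}}{\abs{E_{0}}}\leq2 .
\]
The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{Th:liquid}}\label{Sec:proof1}

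Let $\rho$ be any stable equilibrium density with $\omega\neq0$. We translate it as in Lemma \ref{Th:symmetry}, so that it is even in $x_{3}$. We then rotate it about the $x_{3}$-axis so that $\int x_{1}x_{2}\rho\dd x=0$, and dilate it so that $\int\rho=\abs{E_{0}}$. By Lemma \ref{Th:Pineq}, $2I_{3}\leq J$. Thus Proposition \ref{Th:sharp} applies.

Adding \eqref{Eq:bar}, \eqref{Eq:virial} and \eqref{Eq:tilt} with the positive weights of Section \ref{Sec:ineq}, we get
\[
\omega^{2}R(\rho)\leq Q[m](\rho).
\]
Since $R(\rho)>0$, Proposition \ref{Th:sharp} yields
\begin{equation}\label{Eq:final}
\omega^{2}\leq\omega_{J}^{2}-\kappa\,\frac{\lVert\rho-\chi_{E_{0}}\rVert_{L^{1}}^{2}}{\abs{E_{0}}^{2}} .
\end{equation}
We may assume $\kappa\leq\omega_{J}^{2}/4$. Then \eqref{Eq:final} also holds when $\omega=0$.

If $\Omega$ is a stable solution to \eqref{Eq:liquid}, then $\rho=\chi_{\Omega}$ is a stable equilibrium density, and \eqref{Eq:final} is \eqref{Eq:quant}. If $\omega^{2}=\omega_{J}^{2}$, then after the above normalization $\Omega$ and $E_{0}$ differ by a null set. By Lemma \ref{Th:symmetry}, $\Omega=\{\abs{x_{3}}<h(x')\}$ with $h$ continuous. Hence $\Omega=E_{0}$.

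Conversely, $E_{0}$ solves \eqref{Eq:liquid} for some $\omega$ by Maclaurin's theorem. For $\rho=\chi_{E_{0}}$ we have $J=\frac{8\pi c}{15}$ and $\int A_{\theta}^{2}\dd t=\frac{16\pi^{2}c^{2}}{15H(\theta_{3})}$. Lemma \ref{Th:integrals} therefore gives
\[
Q[m_{2}]=Q[n_{1}]=Q[m_{1}]=\omega_{J}^{2}J .
\]
By Lemma \ref{Th:virial}, $\omega^{2}=\omega_{J}^{2}$. By \eqref{Eq:secondvar} and axial symmetry, \eqref{Eq:stable} holds with equality for every admissible $B$. This completes the proof. \qed

\section{Proof of Theorem \ref{Th:gas}}\label{Sec:proof2}

Let $\rho$ be a stable solution to \eqref{Eq:gas}, and let $\lambda=\max\rho$. Replace $\rho$, $\omega^{2}$ and $\mathfrak{h}$ by $\rho/\lambda$, $\omega^{2}/\lambda$ and $\lambda^{-1}\mathfrak{h}(\lambda\,\cdot)$. This preserves \eqref{Eq:gas} and multiplies $\mathcal{E}$ by $\lambda^{-2}$. So we may assume $\max\rho=1$.

Fix $a\in(0,1)$, and let $O$ be a component of the open set $\{\rho>a\}$. Its closure is a connected subset of $\{\rho>0\}$, so $\mathfrak{h}(\rho)-U$ is constant on $\overline{O}$. Since $\rho=a$ on $\partial O$, the function $U$ is constant on $\partial O$. Thus $\rho$ is a stable equilibrium density, and \eqref{Eq:final} holds after normalization. A continuous function cannot agree with $\chi_{E_{0}}$ almost everywhere. Therefore $\omega^{2}<\omega_{J}^{2}$. \qed

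\begin{thebibliography}{99}

\bibitem{AKM} M. Ansorg, A. Kleinw\"achter and R. Meinel, \emph{Uniformly rotating axisymmetric fluid configurations bifurcating from highly flattened Maclaurin spheroids}, Mon. Not. R. Astron. Soc. \textbf{339} (2003), 515--523.

\bibitem{AB} J. F. G. Auchmuty and R. Beals, \emph{Variational solutions of some nonlinear free boundary problems}, Arch. Rational Mech. Anal. \textbf{43} (1971), 255--271.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. \textbf{218} (2019), 889--977.

\bibitem{CS} J. A. Carrillo and R. Shu, \emph{Minimizers of 3D anisotropic interaction energies}, arXiv:2206.14054.

\bibitem{Chandra} S. Chandrasekhar, \emph{Ellipsoidal Figures of Equilibrium}, Yale University Press, 1969.

\bibitem{CMS} R. Cristoferi, M. G. Mora and L. Scardia, \emph{Shape optimisation for nonlocal anisotropic energies}, arXiv:2401.14485.

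\bibitem{Crudeli} U. Crudeli, \emph{Nuovo limite superiore delle velocit\`a angolari dei fluidi omogenei, rotanti uniformemente, limitati da figura di equilibrio}, Rend. Accad. Lincei \textbf{19} (1910).

\bibitem{HL} J. L. Hodges and E. L. Lehmann, \emph{The efficiency of some nonparametric competitors of the $t$-test}, Ann. Math. Statist. \textbf{27} (1956), 324--335.

\bibitem{Iurato} G. Iurato, \emph{The dawning of the theory of equilibrium figures: a brief historical account from the 17th through the 20th century}, arXiv:1409.3858.

\bibitem{Jeans} J. H. Jeans, \emph{Astronomy and Cosmogony}, Cambridge University Press, 1928.

\bibitem{Li} Y. Y. Li, \emph{On uniformly rotating stars}, Arch. Rational Mech. Anal. \textbf{115} (1991), 367--393.

\bibitem{Lichtenstein} L. Lichtenstein, \emph{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten}, Springer, 1933.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

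\bibitem{Lyapunov} A. M. Lyapunov, \emph{Sur la stabilit\'e des figures ellipso\"{\i}dales d'\'equilibre d'un liquide anim\'e d'un mouvement de rotation}, Ann. Fac. Sci. Toulouse (2) \textbf{6} (1904), 5--116.

\bibitem{MMRSV} J. Mateu, M. G. Mora, L. Rondi, L. Scardia and J. Verdera, \emph{Explicit minimisers for anisotropic Coulomb energies in 3D}, arXiv:2210.06797.

\bibitem{McCann} R. J. McCann, \emph{Stable rotating binary stars and fluid in a tube}, Houston J. Math. \textbf{32} (2006), 603--631.

\bibitem{Poincare85} H. Poincar\'e, \emph{Sur l'\'equilibre d'une masse fluide anim\'ee d'un mouvement de rotation}, Acta Math. \textbf{7} (1885), 259--380.

\bibitem{Poincare02} H. Poincar\'e, \emph{Figures d'\'equilibre d'une masse fluide}, Paris, 1902.

\bibitem{Tassoul} J.-L. Tassoul, \emph{Theory of Rotating Stars}, Princeton University Press, 1978.

\end{thebibliography}

\end{document}
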